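\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\mathbb T}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\one{{\bf 1}}

\begin{document}

\centerline{\large\bf The cost of finding the leftmost particle}
\centerline{\large\bf in a branching random walk}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} A branching random walk in the boundary case is explored by an algorithm which pays one unit each time it asks for the children of a particle. We determine how far to the left the best algorithm gets in generation $n$. With a budget of $ne^L/L^3$, where $1\ll L\le\sqrt n$, the answer is $\frac{\pi^2\sigma^2n}{2L^2}+3\ln L+O(1+n/L^3)$. This formula joins the Brunet--Derrida correction to Bramson's $\frac32\ln n$. For a budget linear in $n$, we find the optimal speed exactly. Finding the leftmost particle itself costs $e^{H_n}/H_n$ up to a tight factor, where $H_n$ is the maximum of its ancestral path. The optimal probability of finding it within $e^{a\sigma\sqrt n}$ steps therefore converges to the probability that a Brownian excursion stays below $a$.
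\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\mathcal L$ be a point process on $\mathbb R$. In the branching random walk with reproduction law $\mathcal L$, an ancestor $\varnothing$ sits at $0$, and every particle has children whose displacements form an independent copy of $\mathcal L$. We write $\T$ for the set of particles. A particle $u$ has generation $|u|$, position $V(u)$ and ancestral line $\varnothing=u_0,u_1,\dots,u_{|u|}=u$. Put
$$X:=\sum_{|u|=1}e^{-V(u)},\qquad \widetilde X:=\sum_{|u|=1}V(u)_+e^{-V(u)}.$$
Our standing assumptions are those of \cite{chen}:
\begin{gather}
\E\Big[\sum_{|u|=1}1\Big]>1,\qquad \E[X]=1,\qquad \E\Big[\sum_{|u|=1}V(u)e^{-V(u)}\Big]=0,\label{H1}\\
\sigma^2:=\E\Big[\sum_{|u|=1}V(u)^2e^{-V(u)}\Big]<\infty,\qquad \E\big[X\ln_+^2X+\widetilde X\ln_+\widetilde X\big]<\infty.\label{H2}
\end{gather}
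For Theorem \ref{T2} only, we raise each exponent by one:
\begin{equation}\label{H3}
\E\Big[\sum_{|u|=1}|V(u)|^3e^{-V(u)}\Big]<\infty,\qquad \E\big[X\ln_+^3X+\widetilde X\ln_+^2\widetilde X\big]<\infty.
\end{equation}

Let $\mathscr S$ be the event of survival and $\P^*:=\P(\,\cdot\,|\,\mathscr S)$. Let $I_n:=\inf_{|u|=n}V(u)$, and let $m^{(n)}$ be uniformly distributed among the particles which achieve this infimum. The position $I_n$ is close to $\frac32\ln n$ (\cite{abr}, \cite{hs}, \cite{aidekon}). Chen \cite{chen} proved that the path leading to $m^{(n)}$, divided by $\sigma\sqrt n$, converges in law to a normalized Brownian excursion ${\bf e}$. The best particle thus descends from particles that were far from the best in their own generation, which should make it hard to find. We determine how hard it is to find, and what can be found with less effort. This problem goes back to Karp and Pearl \cite{kp}.

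A {\it search algorithm} $\A$ opens particles $v_1=\varnothing,v_2,v_3,\dots$, one at each step. Opening a particle reveals its children and their positions. After $t$ steps, the set $\D_t$ of {\it discovered} particles consists of $\varnothing$ and the children of $v_1,\dots,v_t$. The next particle $v_{t+1}$ is chosen in
$$\B_t:=\D_t\setminus\{v_1,\dots,v_t\}$$
as a measurable function of what has been revealed and of an independent random seed. The rule may depend on $n$ and on the law of $\mathcal L$. The search halts if $\B_t$ is empty, which cannot happen on $\mathscr S$. We set
$$\tau(u):=\inf\{t:u\in\D_t\},\qquad I_n^\A(T):=\inf\{V(u):|u|=n,\ \tau(u)\le T\}.$$
For $\lambda\ge0$, we call $U_\lambda(u):=\lambda|u|-V(u)$ the {\it score} of $u$. The {\it best-first search with slope $\lambda$} always opens a particle of $\B_t$ with maximal score.

The first result concerns the leftmost particle. Let $H(u):=\max_{k\le|u|}V(u_k)$ and $H_n:=H(m^{(n)})$. Recall from \cite{chung} that, for $a>0$,
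$$\Theta(a):=\P(\max{\bf e}\le a)=\sum_{k\in\mathbb Z}(1-4k^2a^2)e^{-2k^2a^2}.$$

\begin{theorem}\label{T1}
{\rm (i)} For the best-first search with slope $0$, there is an almost surely finite random variable $\Xi$ such that
$$\tau(u)\le\Xi\,\frac{e^{H(u)}}{1+H(u)}\qquad\text{for all }u\in\T.$$
{\rm (ii)} No algorithm finds $m^{(n)}$ in a time of smaller order:
$$\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \sup_\A\ \P^*\Big(\tau(m^{(n)})\le\delta\,\frac{e^{H_n}}{1+H_n}\Big)=0.$$
Consequently, for every $a>0$,
\begin{equation}\label{theta}
\lim_{n\to\infty}\ \sup_\A\ \P^*\big(\tau(m^{(n)})\le e^{a\sigma\sqrt n}\big)=\Theta(a).
\end{equation}
\end{theorem}

Our main result covers the smaller budgets, down to linear ones. Define
$$T_n(L):=\frac{ne^L}{L^3},\qquad a_n(L):=\frac{\pi^2\sigma^2n}{2L^2}+3\ln L.$$

\begin{theorem}\label{T2}
Assume \eqref{H3}. For every $\varepsilon>0$ there exists $K$ such that the following holds whenever $K\le L\le\sqrt n$.

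{\rm (i)} Every algorithm $\A$ satisfies
$$\P^*\Big(I_n^\A(T_n(L))\ge a_n(L)-K\Big(1+\frac n{L^3}\Big)\Big)\ge1-\varepsilon.$$

{\rm (ii)} Some algorithm $\A$ satisfies
$$\P^*\Big(I_n^\A(T_n(L))\le a_n(L)+K\Big(1+\frac n{L^3}\Big)\Big)\ge1-\varepsilon.$$
\end{theorem}

Since $a_n(\sqrt n)=\frac32\ln n+O(1)$, larger budgets only gain a bounded amount. For $1\ll x\ll n$, the theorem shows in particular that the time $T$ needed to come within distance $x$ of $I_n$ satisfies
\begin{equation}\label{gap}
\ln(T/n)\sim\pi\sigma\sqrt{n/(2x)}.
\end{equation}

When the budget is linear, the problem has an exact solution. For $\lambda>0$, let
$$Y_r(\lambda):=\sup_{|u|=r}\ \min_{1\le k\le r}U_\lambda(u_k),\qquad Y(\lambda):=\lim_{r\to\infty}\downarrow Y_r(\lambda),\qquad s(\lambda):=\E[Y(\lambda)_+].$$

\begin{theorem}\label{T3}
Let $N>1/\P(\mathscr S)$ be a real number. Then
$${\sf v}(N):=\sup_{\lambda>0}\{\lambda-Ns(\lambda)\}$$
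belongs to $(0,\infty)$, and for every $\varepsilon>0$,
$$\sup_\A\P^*\big(I_n^\A(Nn)\le({\sf v}(N)-\varepsilon)n\big)\to0,\qquad \sup_\A\P^*\big(I_n^\A(Nn)\le({\sf v}(N)+\varepsilon)n\big)\to1$$
as $n\to\infty$. The second limit is achieved by a best-first search whose slope changes at most once.
\end{theorem}

Under \eqref{H3}, Theorems \ref{T2} and \ref{T3} together give
\begin{equation}\label{BD}
{\sf v}(N)=\frac{\pi^2\sigma^2}{2(\ln N+3\ln\ln N+O(1))^2},\qquad N\to\infty.
\end{equation}
In other words, the optimal cost per generation of finding a particle below $\varepsilon n$ is within constant factors of $\varepsilon^{3/2}\exp(\pi\sigma/\sqrt{2\varepsilon})$ as $\varepsilon\downarrow0$.

\begin{remark}\rm
For Bernoulli costs on the binary tree, Karp and Pearl \cite{kp} showed that an error $\varepsilon n$ can be achieved in linear time. Aldous \cite{aldous} computed the rate at which the best-first search increases the score. In the Bernoulli model, Pemantle \cite{pemantle} bounded the cost of every algorithm from below in terms of the probability of survival under a linear barrier. This probability was estimated on the logarithmic scale in \cite{ghs}, and up to a polynomial factor in \cite{bg2}. Those bounds give the exponential order of the cost when $n\to\infty$ and then $\varepsilon\to0$. At the other end of the range, Ho and Maillard \cite{hm} used the shape of extremal paths to show that sampling a low-temperature Gibbs measure takes at least $e^{c\sqrt n}$ steps. Corollary \ref{gibbs} below gives the exact trade-off between time and total variation error for that problem. See \cite{abm} for the threshold of polynomial-time search in inhomogeneous models.
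\end{remark}

\begin{remark}\rm
Keeping the $N$ leftmost particles in each generation is one algorithm with budget $Nn$. The right-hand side of \eqref{BD} is the speed predicted for it by Brunet, Derrida, Mueller and Munier \cite{bdmm}; see \cite{bg1}, \cite{bbs} and \cite{maillard} for rigorous work on such systems. By \eqref{BD}, their formula is the optimum over all search strategies, including those which backtrack.
\end{remark}

\begin{remark}\rm
Some of the papers above let the algorithm inspect an arbitrary vertex of a regular tree of depth $n$. One such query can be simulated by at most $n$ openings. Hence \eqref{theta} remains true in that model, and so does \eqref{gap} when $x=o(n/\ln^2n)$. The finer statements are proved only for the model defined above.
\end{remark}

The lower bounds in Theorems \ref{T2} and \ref{T3} come from an elementary identity. For real numbers $z_0,\dots,z_n$,
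\begin{equation}\label{identity}
z_n=\min_{0\le j\le n}z_j+\sum_{k=0}^{n-1}\Big(\min_{k<j\le n}z_j-z_k\Big)_+,
\end{equation}
because the $k$-th summand equals $\min_{j>k}z_j-\min_{j\ge k}z_j$. We apply it to the scores along the line of a discovered particle $u$. The $k$-th summand is bounded by a function of the subtree of $u_k$, and the algorithm knew nothing about this subtree when it opened $u_k$. So each step can only buy a fixed expected amount of score. The idea of charging the cost to ancestors with an exceptional future is Pemantle's \cite{pemantle}. The identity, with a suitable penalty in generation $n$, makes this accounting sharp. The algorithm of Theorem \ref{T2} is a depth-first search whose nodes are whole populations living in a strip. We weigh these populations as in \cite{bbs}.

Section 2 collects the tools and the random walk estimates. The three theorems are proved in Sections 3, 4 and 5.

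The letter $C$ denotes a finite positive constant which depends only on the law of $\mathcal L$ and may change from line to line. Further dependence is shown by subscripts. We use the conventions $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$.

\section{Many-to-one formula and branching property}

By \eqref{H1} and \eqref{H2}, there is a centered random walk $(S_k)$, with $S_0=0$ and $\E[S_1^2]=\sigma^2>0$, such that for measurable $F\ge0$,
$$\E\Big[\sum_{|u|=k}F(V(u_i),i\le k)\Big]=\E\big[e^{S_k}F(S_i,i\le k)\big]$$
(see \cite[Section 2]{chen}). Given a slope $\lambda$, we write $U=U_\lambda$ and $\xi:=\lambda-S_1$. Under $\P_x$ we let $Z_k:=x+\lambda k-S_k$. The formula becomes
\begin{equation}\label{mto}
\E\Big[\sum_{|u|=k}F(x+U(u_i),i\le k)\Big]=e^{\lambda k}\,\E_x\big[e^{x-Z_k}F(Z_i,i\le k)\big].
\end{equation}
If $\mathcal Z$ is the set of particles which are the first on their ancestral line to lie in a given Borel set, summing over generations gives $\E[\sum_{u\in\mathcal Z}e^{-V(u)}]\le1$. In particular,
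\begin{equation}\label{inf}
\P(\exists u\in\T:V(u)\le-x)\le e^{-x},\qquad x\in\mathbb R.
\end{equation}

Since $X<\infty$, each particle has finitely many children to the left of any point. We rank children from left to right, label particles by finite words, and build the process from i.i.d.\ copies $\mathcal L_u$ of $\mathcal L$ indexed by all words. If $F$ is a function of the branching random walk, $F^v$ denotes the same function of the subtree of $v$, with positions and generations counted from $v$.

Fix an algorithm, and let $\mathcal G_t$ be generated by the seed and the first $t$ steps. For given words $w_1,\dots,w_t$, the event $\{v_1=w_1,\dots,v_t=w_t\}$ depends only on the seed and on $\mathcal L_{w_1},\dots,\mathcal L_{w_{t-1}}$. This yields the {\it branching property}: given $\mathcal G_t$, the subtrees of the particles of $\B_t$ are independent copies of the branching random walk. The same is true at stopping times. In particular, given $\mathcal G_{t-1}$, the variable $F^{v_t}$ has the law of $F$. (Terms indexed by steps after the search has halted are always omitted.) With \eqref{inf}, we obtain
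\begin{equation}\label{drop}
\P\big(\text{some $v_t$, $t\le T$, has a descendant $u$ with }V(u)\le V(v_t)-x\big)\le Te^{-x}.
\end{equation}

We use the following known results, which hold in the lattice and non-lattice cases. For (i)--(iii) see \cite{mallein}, and also \cite{aidekon}, \cite{chen} and \cite{cl}. Part (iv) is \cite[Theorem 1.1]{chen}.

\begin{fact}\label{known}
{\rm (i)} Under $\P^*$, the sequence $I_n-\frac32\ln n$ is tight.

{\rm (ii)} For $n\ge1$ and $z\ge0$, $\P(I_n\le\frac32\ln n-z)\le C(1+z)e^{-z}$.

{\rm (iii)} There is $c_1>0$ such that $\P(I_n\le\frac32\ln n-z)\ge c_1ze^{-z}$ for $n$ large and $0\le z\le\sqrt n$.

{\rm (iv)} Under $\P^*$, $(V(m^{(n)}_{\lfloor tn\rfloor})/(\sigma\sqrt n);\,0\le t\le1)$ converges in law to ${\bf e}$ in $D([0,1],\mathbb R)$.
\end{fact}

\subsection{Estimates for the one-dimensional random walk in a strip}

We need three classical facts, valid for both $S$ and $-S$ (see \cite{as}, \cite{kozlov} and \cite{petrov}). The renewal function $R$ of the strict descending ladder heights satisfies
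\begin{equation}\label{R}
R(x)=\E[R(x+S_1);\,x+S_1\ge0],\qquad C^{-1}(1+x)\le R(x)\le C(1+x),\qquad x\ge0.
\end{equation}
Moreover, for $i\ge0$, $z\ge0$ and $y\in\mathbb R$,
\begin{equation}\label{classical}
\P\Big(\min_{k\le i}S_k\ge-z\Big)\le\frac{C(1+z)}{\sqrt{1+i}},\qquad \P(|S_i-y|\le1)\le\frac C{\sqrt{1+i}}.
\end{equation}
For $\ell>0$ and $x\in[0,\ell]$, let
$$\zeta_\ell:=\inf\{k\ge0:Z_k\notin[0,\ell]\},\qquad \varphi_\ell(x):=1+\min\{x,\ell-x\}.$$

\begin{lemma}\label{short}
Let $d=0$, or let $d=3$ and assume \eqref{H3}. If $0\le\lambda j\le\pi^2\sigma^2$ and $x,y\in[0,\ell]$, then
$$\P_x(\zeta_\ell>j,\ |Z_j-y|\le1)\le C\,\frac{\varphi_\ell(x)\varphi_\ell(y)}{(1+j)^{3/2}}\Big(1+\frac{|x-y|}{\sqrt{1+j}}\Big)^{-d}.$$
\end{lemma}

\noindent{\it Proof.} Put $w_i(y):=(1+|y|/\sqrt{1+i})^d$. We first check that
\begin{equation}\label{weighted}
\E\Big[w_i(S_i);\,\min_{k\le i}S_k\ge-z\Big]\le\frac{C(1+z)}{\sqrt{1+i}},\qquad \E\big[w_i(S_i);\,|S_i-y|\le1\big]\le\frac C{\sqrt{1+i}}.
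\end{equation}
For $d=0$ this is \eqref{classical}, so let $d=3$. The Marcinkiewicz--Zygmund inequality gives $\E[w_i(S_i)]\le C$, which settles the first bound when $z\ge\sqrt{1+i}$. Suppose that $z<\sqrt{1+i}$. By Taylor's formula, $\E|y+S_1|^3\le y^3+C(1+y)$ for $y\ge0$. Hence, using \eqref{R},
$$\E\Big[(z+S_i)^3;\,\min_{k\le i}S_k\ge-z\Big]\le z^3+C\sum_{l<i}\E\Big[1+z+S_l;\,\min_{k\le l}S_k\ge-z\Big]\le C(1+i)(1+z).$$
Together with \eqref{classical}, this proves the first bound. For the second, split $S_i$ into two independent halves. The weight of the sum is at most $C$ times the sum of the two weights. In each of the two terms, condition on the half which carries the weight and apply \eqref{classical} to the other half.

Now cut the first $j$ increments of $S$ into three blocks, the first and last having length $\lfloor j/3\rfloor$. On the event of the lemma, the partial sums of the first block do not cross a given level within distance $\varphi_\ell(x)+C$ of the origin. The same holds for the last block read backwards, with $\varphi_\ell(y)+C$. Given these two blocks, the sum of the middle block must lie in an interval of length $2$. Finally, on this event, $w_j(x-y)$ is at most $C$ times the product of the weights of the three block sums. Three applications of \eqref{weighted} finish the proof. $\square$

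\medskip

For $j\ge0$ and $x\in\mathbb R$, define
\begin{equation}\label{qdef}
q_j(x):=\P\Big(\exists\,|u|=j:\ \min_{0\le k\le j}(x+U(u_k))\ge0,\ \ x+U(u)>\ell\Big).
\end{equation}
This depends on $\lambda$ and $\ell$, and vanishes for $x<0$. Let also
$$p_i(x):=\P_x(\zeta_\ell=i,\ Z_i>\ell),\qquad b_k:=(1+k)^{-3/2}\ln(2+k).$$

\begin{lemma}\label{qshort}
Let $0\le\lambda j\le\pi^2\sigma^2$ and $x\in[0,\ell]$. Then
\begin{equation}\label{q1}
q_j(x)\le Ce^{x-\ell}\sum_{i=1}^jp_i(x)b_{j-i},\qquad\text{and}\qquad p_i(x)\le C\varphi_\ell(x)\,i^{-3/2}\quad(1\le i\le j).
\end{equation}
Under \eqref{H3} we have, in addition,
\begin{equation}\label{q2}
q_j(x)\le C\,\frac{\varphi_\ell(x)}{(1+\ell-x)^3}\,e^{x-\ell},
\end{equation}
and, for all $k\ge0$ and $y>0$,
\begin{equation}\label{q3}
\P(I_k\le-y)\le Cy^{-2}e^{-y}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Fact \ref{known}(ii) implies that $\P(I_k\le y)\le Cb_ke^y$ for all $k\ge0$ and $y\ge0$. Let $u$ be as in \eqref{qdef}, and let $u_i$ be its first ancestor for which $y:=x+U(u_i)-\ell$ is positive. Then $I^{u_i}_{j-i}\le y+\pi^2\sigma^2$. Given the first $i$ generations, this has probability at most $Cb_{j-i}e^y$. Summing over the possible ancestors by \eqref{mto} gives the first inequality in \eqref{q1}.

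Next, decomposing according to $Z_{i-1}\in(\ell-z-1,\ell-z]$,
$$p_i(x)\le\sum_{z=0}^{\lfloor\ell\rfloor}\P_x\big(\zeta_\ell>i-1,\ |Z_{i-1}-(\ell-z)|\le1\big)\P(\xi>z).$$
Since $\sum_{z\ge0}(1+z)\P(\xi>z)\le C$, Lemma \ref{short} with $d=0$ gives the second inequality.

Assume \eqref{H3} and put $D:=\ell-x$. The event $Z_{i-1}<\ell-D/2$ contributes at most $\P(\xi>D/2)\le C(1+D)^{-3}$ to $p_i(x)$. To the terms with $z\le D/2$ we apply Lemma \ref{short} with $d=3$. Thus $p_i(x)\le C\varphi_\ell(x)(1+D)^{-3}$, and \eqref{q2} follows because $\sum b_k<\infty$. To get \eqref{q3}, take $\lambda=0$ and $x=\ell-y'$ in \eqref{q2}, and let $\ell\to\infty$ and then $y'\uparrow y$. $\square$

\medskip

We now consider longer times. Let $L$ be a large integer, $\varphi:=\varphi_L$, and
$$\gamma:=\frac{\pi^2\sigma^2}{2L^2},\qquad \kappa_j:=(1+\min\{j,L^2\})^{-3/2}.$$
For a non-negative function $f$ on $[0,L]$ and $x\in[0,L]$, set
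$$Q_jf(x):=e^{\gamma j}\,\E_x[f(Z_j);\,\zeta_L>j],\qquad \|f\|:=\sum_{k=0}^L\varphi(k)\sup_{|y-k|\le1}f(y).$$
The operators $Q_j$ form a semigroup.

\begin{lemma}\label{long}
Assume \eqref{H3}. There exist $A>0$ and $\eta_0\in(0,1)$ such that the following holds, uniformly in $\lambda\in[0,\gamma]$.

{\rm (i)} For $L$ large, $j\ge0$ and $f\ge0$,
$$Q_j\varphi\le Ce^{Aj/L^3}\varphi,\qquad Q_jf\le C\kappa_je^{Aj/L^3}\|f\|\,\varphi.$$

{\rm (ii)} For $0<\alpha<\alpha'<1$ there is $c>0$ such that, for $L$ large and $L^2/2\le j\le\eta_0L^3$,
$$Q_j\one_{[\alpha L,\alpha'L]}\ge c\,\varphi/L\qquad\text{on }[1,L-1].$$
\end{lemma}

\noindent{\it Proof.} Let $g(x):=L\sin(\pi x/L)$ for $x\in\mathbb R$. On $[0,L]$ we have $2(\varphi-1)\le g\le\pi\varphi$. By the third moment assumption, $e^\gamma\E[e^{\mathrm i\pi\xi/L}]=1+O(L^{-3})$. Therefore
$$|e^\gamma\E[g(x+\xi)]-g(x)|\le CL^{-2}.$$
If $x\in[0,L]$ and $x+\xi\notin[0,L]$, then $-\pi(|\xi|+1-\varphi(x))_+\le g(x+\xi)\le L\one_{\{|\xi|>L\}}$. Put $\chi(x):=L^{-2}+\E[(|\xi|+3-\varphi(x))_+]$. It follows that, on $[0,L]$,
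\begin{equation}\label{sine}
g-CL^{-2}\le Q_1g\le g+C\chi.
\end{equation}
We have $\|\chi\|\le C$, again by the third moment assumption. Also $\varphi\le g+2\chi$, since $\varphi\le g$ where $\varphi\ge2$, and $\chi\ge1$ elsewhere.

(i) Lemma \ref{short} gives
\begin{equation}\label{smooth}
Q_jf\le C\kappa_j\|f\|\varphi\quad(j\le L^2),\qquad\text{and hence}\qquad Q_jf\le CL^{-3}\|f\|\,Q_{j-L^2}\varphi\quad(j\ge L^2).
\end{equation}
By \eqref{sine} and \eqref{smooth},
$$Q_j\varphi\le g+C\sum_{i\le j}Q_i\chi\le C\varphi+CL^{-3}\sum_{i<j}Q_i\varphi.$$
Gronwall's lemma yields the first bound, and \eqref{smooth} then yields the second.

(ii) For $i\le L^2$, \eqref{classical} gives $Q_i1\le C\varphi/\sqrt{1+i}$. For $L^2\le i\le L^3$, part (i) gives $Q_i1\le C\varphi/L$. So for $j\le L^3$, by \eqref{sine},
$$Q_jg\ge g-CL^{-2}\sum_{i<j}Q_i1\ge g-C(L^{-1}+jL^{-3})\varphi.$$
For a small enough $\eta_0$, we get $Q_jg\ge\varphi/2$ on $[1,L-1]$ whenever $j\le\eta_0L^3$.

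Let $F:=\{y\in[0,L]:\varphi(y)\le\delta L\}$. Then $\|g\one_F\|\le C(\delta L+2)^3$. By (i), we can fix $\delta$ so small that $Q_j(g\one_F)\le\varphi/4$ for $L$ large and $L^2/4\le j\le L^3$. As $g\le L$, we obtain
$$Q_j\one_{F^c}\ge\frac\varphi{4L}\quad\text{on }[1,L-1],\qquad L^2/4\le j\le\eta_0L^3.$$
By Donsker's theorem, $Q_{\lfloor L^2/4\rfloor}\one_{[\alpha L,\alpha'L]}$ is bounded below on $F^c$ by a positive constant when $L$ is large. The semigroup property completes the proof. $\square$

\section{Proof of Theorem \ref{T1}}

{\it Step (I) (The best-first search).} The claim is trivial for a finite tree, so we argue on $\mathscr S$. For an integer $\alpha\ge0$, let
$$D_t^{(\alpha)}:=\sum_{u\in\B_t}R(\alpha+V(u))e^{-V(u)}\one_{\{\min_{k\le|u|}V(u_k)\ge-\alpha\}}.$$
This is the truncated derivative martingale, read along the search. By \eqref{R} and the branching property, it is a non-negative $(\mathcal G_t)$-martingale. Hence it is almost surely bounded.

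Choose $K\ge0$ such that $\mu:=\E[\#\{|u|=1:V(u)\le K\}]>1$, and put $h_t:=\max_{i\le t}V(v_i)\ge0$. The point processes $\mathcal L_{v_t}$, completed by independent copies if the search halts, are i.i.d. By the law of large numbers, $v_1,\dots,v_t$ have $(\mu+o(1))t$ children with displacement at most $K$. At most $t$ of these have been opened. Thus, for large $t$, the set $\B_t$ contains at least $(\mu-1)t/2$ particles with position at most $h_t+K$.

By \eqref{inf}, almost surely there is an $\alpha$ such that $V\ge-\alpha$ on $\T$. The function $(1+\alpha+x)e^{-x}$ decreases on $[-\alpha,\infty)$. So for this $\alpha$ and all large $t$,
$$D^{(\alpha)}_t\ge C^{-1}\,t\,(1+h_t)e^{-h_t}.$$
It follows that $\Xi:=\sup_{t\ge1}t(1+h_t)e^{-h_t}$ is finite.

Let $u\in\T$ and let $t$ be an integer with $1\le t\le\tau(u)$. Just before each of the first $t$ steps, some ancestor of $u$ is available to be opened. The search opens the leftmost available particle, so $h_t\le H(u)$. Hence $t\le\Xi e^{H(u)}/(1+H(u))$, which proves (i).

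\medskip

\noindent{\it Step (II) (An arbitrary algorithm).} Fix $\varepsilon>0$. By Fact \ref{known}(i) and (iv), there exist $K,\eta>0$ such that, for large $n$, the following event $E_n$ has $\P^*$-probability at least $1-\varepsilon$:
$$I_n<\tfrac32\ln n+K,\qquad \eta\sqrt n\le H_n\le\sqrt n/\eta,\qquad H_n=V(m^{(n)}_k)\ \text{for some }k\le(1-\eta)n.$$
Consider a particle $v$ with $|v|\le(1-\eta)n$ and $V(v)\ge\eta\sqrt n$. Call it a {\it peak} if some line of descent from $v$ stays in $(-\infty,V(v)]$ and is strictly below $\frac32\ln n+K$ in generation $n$. Given $|v|$ and $V(v)$, this has probability $q_j(0)$, with
$$\lambda=0,\qquad j=n-|v|\ge\eta n,\qquad \ell=V(v)-\tfrac32\ln n-K\ge\eta\sqrt n/2.$$
Optional stopping in \eqref{R}, applied to $-S$, gives $\sum_ip_i(0)\le C/\ell$. Splitting the sum in \eqref{q1} at $j/2$, we find
\begin{equation}\label{peak}
q_j(0)\le Ce^{-\ell}j^{-3/2}\Big(\frac{\ln(2+j)}\ell+1\Big)\le C_\varepsilon e^{-V(v)}.
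\end{equation}

Let $\delta\le1$. Suppose that $E_n$ occurs and that $\tau(m^{(n)})\le\delta e^{H_n}/(1+H_n)$. The ancestor $m^{(n)}_k$ in the definition of $E_n$ is a peak. It equals $v_t$ for some $t\le\tau(m^{(n)})$, and then
$$t\le e^{\sqrt n/\eta},\qquad e^{-V(v_t)}\le\frac\delta{t\eta\sqrt n}.$$
The variables $|v_t|$ and $V(v_t)$ are $\mathcal G_{t-1}$-measurable. By the branching property and \eqref{peak},
$$\P\Big(E_n,\ \tau(m^{(n)})\le\frac{\delta e^{H_n}}{1+H_n}\Big)\le\sum_{1\le t\le e^{\sqrt n/\eta}}\frac{C_\varepsilon\delta}{t\eta\sqrt n}\le C_\varepsilon\delta,$$
uniformly in $\A$. This proves (ii).

By Fact \ref{known}(iv), $H_n/(\sigma\sqrt n)$ converges in law to $\max{\bf e}$, whose distribution function $\Theta$ is continuous. Hence (i) and (ii) imply \eqref{theta}. $\square$

\medskip

The same function $\Theta$ governs sampling. For $\beta>1$, let $\nu_{n,\beta}$ be the probability measure on generation $n$ proportional to $e^{-\beta V(u)}$. Suppose that after $T$ steps an algorithm outputs a discovered particle, and let $\mu^\A_T$ be the law of the output given the branching random walk.

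\begin{corollary}\label{gibbs}
Let $\mathcal L$ be non-lattice, $\beta>1$, $a>0$ and $T=\lfloor e^{a\sigma\sqrt n}\rfloor$. Then
$$\lim_{n\to\infty}\ \inf_\A\ \E^*\big[d_{\rm TV}(\mu_T^\A,\nu_{n,\beta})\big]=1-\Theta(a).$$
\end{corollary}

\noindent{\it Proof.} By \cite{cmm}, Fact \ref{known}(iv) also holds for a particle sampled from $\nu_{n,\beta}$. Let $a'>a$. The mean $\nu_{n,\beta}$-mass of $\{u:H(u)-V(u)>a'\sigma\sqrt n\}$ therefore tends to $1-\Theta(a')$. By \eqref{drop}, the probability that this set meets $\D_T$ tends to $0$, uniformly in $\A$. Letting $a'\downarrow a$ gives the lower bound.

Conversely, by Theorem \ref{T1}(i), for $n$ large the best-first search discovers every $u$ with $H(u)\le a\sigma\sqrt n$ within $T$ steps. It can then sample from $\nu_{n,\beta}(\,\cdot\,|\,\D_T)$, with an arbitrary output if this is undefined. The error is at most $\nu_{n,\beta}(H>a\sigma\sqrt n)$, whose mean tends to $1-\Theta(a)$. $\square$

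\section{Proof of Theorem \ref{T2}}

In this section \eqref{H3} holds. Unless stated otherwise, $L$ is a large integer. We keep the notation of Lemma \ref{long} and set
$$\ell:=L-3\ln L,\qquad h(x):=\varphi(x)e^{x-L}\quad(0\le x\le L).$$
Note that $h\le1$ and $e^{-\ell}=L^3e^{-L}$.

\subsection{The bound for all algorithms}

We take the slope $\lambda:=\gamma-(A+1)L^{-3}$, which lies in $[0,\gamma]$.

\begin{lemma}\label{qlong}
We have $q_j\le Ch$ on $[0,L]$ for all $j\ge L^2$. Moreover, $q_j(x)\le C(1+x)^3e^{x-L}$ for all $j\ge0$ and $x\ge0$.
\end{lemma}

\noindent{\it Proof.} First let $j\le L^2$. For $x\le\ell/2$, \eqref{q2} gives $q_j(x)\le C(1+x)e^{x-L}=Ch(x)$. For $x>\ell/2$, we use
$$q_j(x)\le\P(I_j\le x-\ell+\pi^2\sigma^2).$$
By \eqref{inf}, this is at most $CL^3e^{x-L}\le C(1+x)^3e^{x-L}$. If $j=L^2$, then $x-\ell=\frac32\ln j-(L-x)$. For $\ell/2<x\le L$, Fact \ref{known}(ii) then gives the better bound $C(1+L-x)e^{x-L}\le Ch(x)$. So both claims hold up to time $L^2$.

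Now let $j=k+L^2$ and $x\in[0,L]$. During its first $k$ steps, a line as in \eqref{qdef} either leaves $[0,L]$ through the top, or stays in $[0,L]$. Put $f(y):=\P(\xi>L-y)$, so that $\|f\|\le C$. By \eqref{mto}, the bound $q_{L^2}\le Ch$ and Lemma \ref{long}(i),
\begin{align*}
q_j(x)&\le Ce^{x-L}\Big(\sum_{i<k}e^{(\lambda-\gamma)i}Q_if(x)+e^{(\lambda-\gamma)k}Q_k\varphi(x)\Big)\\
&\le Ch(x)\Big(\sum_{i\ge0}\kappa_ie^{-i/L^3}+1\Big)\le Ch(x).
\end{align*}
This implies the second claim for $x\le L$. For $x>L$ that claim is trivial. $\square$

\medskip

\noindent{\it Proof of Theorem \ref{T2}(i).} Let $n\ge L^2$. For $j\ge1$, define
$$G_j:=\sup_{|u|=j}\ \min\{U(u_1),\dots,U(u_{j-1}),\,U(u)-\ell\}.$$
Let $u\in\D_T$ with $|u|=n$. Its strict ancestors are among $v_1,\dots,v_T$. Apply \eqref{identity} with $z_k=U(u_k)$ for $k<n$ and $z_n=U(u)-\ell$. This gives
\begin{equation}\label{charge}
\lambda n-I_n^\A(T)-\ell\le\min\{0,G_n\}+\sum_{t\le T,\ |v_t|<n}\big(G^{v_t}_{n-|v_t|}\big)_+.
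\end{equation}

For $0\le K\le L$, Lemma \ref{qlong} shows that
$$\P(\min\{0,G_n\}>K-L)\le q_n(L-K)\le C(1+K)e^{-K}.$$
For $K>L$ this probability is zero. Next, conditioning on the first generation and using the same lemma, we get for every $j\ge1$
$$\E[(G_j)_+]\le\int_0^\infty\E\Big[\sum_{|v|=1}q_{j-1}(U(v)-y)\Big]dy\le Ce^{-L}\,\E\Big[\sum_{|v|=1}(1+U(v)_+)^3e^{U(v)}\Big]\le Ce^{-L}.$$
By the branching property, the sum in \eqref{charge} has mean at most $CTe^{-L}$, whatever the algorithm.

By Markov's inequality, there is thus $K=K(\varepsilon)$ such that, with $\P^*$-probability at least $1-\varepsilon$,
$$I_n^\A(T)\ge\lambda n+L-\ell-K(1+Te^{-L})=a_n(L)-(A+1)\frac n{L^3}-K(1+Te^{-L}).$$
For $T\le CT_n(L)$ this is the required bound. The case of real $L$ follows, since rounding $L$ down changes $T_n(L)$ by a bounded factor and $a_n(L)$ by $O(1+n/L^3)$. $\square$

\subsection{An algorithm which attains the bound}

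From now on the slope is $\lambda:=\gamma$. In the {\it strip process} started from $x\in[0,L]$, a particle $u$ has {\it level} $x+U(u)$. It is removed, together with its descendants, if its level is not in $[0,L]$. For $f:[0,L]\to[0,1]$, put
$$\M_jf(x):=\E\Big[\sum_uf(x+U(u))\Big],\qquad \N_jf(x):=1-\E\Big[\prod_u\big(1-f(x+U(u))\big)\Big],$$
where $u$ runs over generation $j$ of the strip process. Both families are monotone semigroups, and $\N_jf\le\M_jf$. The linear operator $\M_j$ acts on all $f\ge0$, and by \eqref{mto},
\begin{equation}\label{MQ}
\M_jf(x)=e^{x-L}\,Q_j(e^{L-\cdot}f)(x).
\end{equation}

\begin{lemma}\label{nonlinear}
Let $0<\alpha<\alpha'<1$ and $\theta\in(0,1]$. There is $c>0$ such that, for $L$ large and $L^2/2\le j\le\eta_0L^3$,
$$\N_j(\theta h\one_{[\alpha L,\alpha'L]})\ge c\,h\qquad\text{on }[1,L-1].$$
\end{lemma}

\noindent{\it Proof.} Let $f:=h\one_{[\alpha L,\alpha'L]}$. By \eqref{MQ} and Lemma \ref{long}(ii), $\M_jf\ge c'h$ on $[1,L-1]$ for some $c'>0$. For $\delta\le\theta$, put $f_i:=\N_i(\delta f)$. Lemma \ref{long}(i) gives $f_i\le\delta\M_ih\le C\delta h$ for $i\le j$.

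Write $B_z:=(1+z)X+\widetilde X$. For $y=L-z\in[0,L]$, the sum of $f_i$ over the first generation of the strip process started from $y$ is at most $C\delta e^{-z}B_z$. Any numbers $x_v\in[0,1]$ with sum $\Sigma$ satisfy $\Sigma-1+\prod(1-x_v)\le\min\{\Sigma,\Sigma^2\}$. Therefore
$$0\le(\M_1f_i-f_{i+1})(L-z)\le C\delta e^{-z}\psi_\delta(z),\qquad \psi_\delta(z):=\E\big[B_z\min\{1,\delta e^{-z}B_z\}\big].$$
Since $\sum_{i\le L^3}\kappa_i\le C$, it follows from \eqref{MQ} and Lemma \ref{long}(i) that
\begin{equation}\label{duhamel}
\delta\M_jf-f_j=\sum_{i<j}\M_{j-1-i}(\M_1f_i-f_{i+1})\le C\delta h\sum_{z=0}^\infty(1+z)\psi_\delta(z).
\end{equation}
Here we used that $\psi_\delta$ varies by a bounded factor on intervals of length $2$.

Let $\Lambda:=\ln(e+X+\widetilde X)$. Splitting the sum at $z=4\Lambda$ inside the expectation gives
$$\sum_{z=0}^\infty(1+z)\psi_1(z)\le C\,\E[X\Lambda^3+\widetilde X\Lambda^2].$$
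This is finite by \eqref{H3}. Indeed, comparing $\widetilde X$ with $X^2$ shows that $X\ln_+^3\widetilde X\le8X\ln_+^3X+C\widetilde X$, and similarly $\widetilde X\ln_+^2X\le4\widetilde X\ln_+^2\widetilde X+CX$. By dominated convergence, the series in \eqref{duhamel} tends to $0$ with $\delta$. It does not depend on $L$. For a small fixed $\delta$, we conclude that $\N_j(\theta f)\ge f_j\ge\delta c'h/2$ on $[1,L-1]$. $\square$

\begin{lemma}\label{last}
There is $c_2>0$ such that, for $L$ large and $L^2\le j\le\eta_0L^3$,
$$\N_j\one_{[\ell,L]}\ge c_2h\qquad\text{on }[1,L-1].$$
\end{lemma}

\noindent{\it Proof.} Let $\rho\in(0,1/2)$, $m:=\lfloor\rho^2L^2\rfloor$, and $x=L-z$ with $\rho L/4\le z\le\rho L/2$. By Fact \ref{known}(iii), with probability at least $c_1\rho Le^{-z}/4$, some $u$ in generation $m$ has $V(u)\le\frac32\ln m-z$. Its level is then at least $\ell$. We bound the probability that the line of such a particle leaves the strip.

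By \eqref{inf}, the probability that some level exceeds $L$ during the first $m$ generations is at most $Ce^{-z}$. If an ancestor of $u$ has a negative level, then $u$ has a first ancestor $v$ with $V(v)>L/2$. By \eqref{q3}, such a particle $v$ has a descendant below $\frac32\ln m-z$ in generation $m$ with probability at most $CL^{-2}m^{3/2}e^{-z-V(v)}$. The sum of $e^{-V(v)}$ over these particles has mean at most $1$. Hence
$$\N_m\one_{[\ell,L]}(x)\ge\big(c_1\rho L/4-C\rho^3L-C\big)e^{-z},$$
where $C$ does not depend on $\rho$. Fix $\rho$ small. There is then $\theta\in(0,1]$ such that, for $L$ large,
$$\N_m\one_{[\ell,L]}\ge\theta h\one_{[(1-\rho/2)L,(1-\rho/4)L]}.$$
Apply $\N_{j-m}$ to both sides and use Lemma \ref{nonlinear}. $\square$

\medskip

\noindent{\it Proof of Theorem \ref{T2}(ii).} We proceed in three steps.

\medskip

\noindent{\it Step (I) (Clouds and trials).} A {\it cloud with offset $\omega$} is a finite set of particles of one generation such that the levels $\omega+U(u)$ lie in $[L/3,L-1]$, and the {\it mass} $\sum_uh(\omega+U(u))$ lies in $[\frac12,\frac32]$. Since $h(L-1)=2/e$, a single particle $u$ is a cloud with offset $L-1-U(u)$.

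Run the strip process from all the particles of a cloud for $j$ generations, where $L^2\le j\le\eta_0L^3$. Let $W$ be the mass of the final particles whose level is in $[L/3,L/2]$. By Lemma \ref{nonlinear} and independence,
$$\E[\min\{1,W\}]\ge1-\prod_{u\text{ in the cloud}}\big(1-c\,h(\omega+U(u))\big)\ge1-e^{-c/2}.$$
Lemma \ref{last} applies in the same way. So there is $p>0$, depending only on the law of $\mathcal L$, such that
\begin{equation}\label{success}
\P(W\ge p)\ge2p,\qquad \P(\text{some final particle has level at least }\ell)\ge2p.
\end{equation}

We now estimate the cost. For $x\ge L/3$ and $i\le L^3$, we have $Q_i(e^{-\cdot})(x)\le C\varphi(x)L^{-3}$. For $i\ge L^2$ this is Lemma \ref{long}(i). For $i\le L^2$ it follows from Lemma \ref{short} with $d=3$, because $\sum_{k\ge0}(1+k)e^{-k}(1+|x-k|)^{-3}\le CL^{-3}$. By \eqref{MQ}, $\M_i1(x)\le Ch(x)e^L/L^3$. The run therefore needs at most $Cje^L/L^3$ openings on average. By Markov's inequality, there is $c_3$ such that it needs more than $c_3je^L/L^3$ openings with probability at most $p$.

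A {\it trial} is such a run, abandoned as a failure if it needs more than $c_3je^L/L^3$ openings. Otherwise, an {\it ordinary} trial succeeds if $W\ge p$, and a {\it terminal} trial succeeds if some final particle has level at least $\ell$. By \eqref{success}, each kind succeeds with probability at least $p$, for every cloud.

Let $\varepsilon\in(0,\frac12)$. Choose an integer $M$ with $(1-p/2)^M\le\varepsilon$, and $\Delta>0$ with $\frac23e^\Delta p\ge\frac32M$. After a successful ordinary trial, we increase the offset by $\Delta$. For $L$ large, the particles counted in $W$ now have levels in $[L/3,2L/3]$. Their total mass is at least $\frac23e^\Delta p$, and each has mass at most $1$. So we can form $M$ disjoint clouds from them, by a fixed rule. We call these the {\it successors} of the cloud.

\medskip

\noindent{\it Step (II) (Depth-first search).} On $\mathscr S$, the generation sizes tend to infinity. Hence there exist $k_0$ and $K_0$ such that, with $\P^*$-probability at least $1-\varepsilon$, generation $k_0$ contains $M$ particles with $H(u)\le K_0$. The algorithm first opens all $u$ with $|u|<k_0$ and $H(u)\le K_0$. This takes at most $k_0e^{K_0}$ steps on average. It then makes $M$ of the above particles into one-particle clouds. Their offsets are at most $L+K_0$.

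Suppose that $n':=n-k_0\ge L^2$. Divide the remaining $n'$ generations into $r:=\lceil2n'/(\eta_0L^3)\rceil$ blocks, whose lengths differ by at most one. For $L$ large, these lengths belong to $[L^2,\eta_0L^3]$. Trials in the last block are terminal, and the others are ordinary. To {\it treat} a cloud, we make a trial on it over the next block. If this is a successful ordinary trial, we then treat the successors one after another. The algorithm treats the initial clouds in turn, and its work is done at the first successful terminal trial.

Call a cloud {\it good} if treating it would lead to a successful terminal trial. This depends only on the cloud and on the subtrees of its particles. Disjoint clouds of one generation have independent subtrees. By backward induction on the block, every cloud is good with probability at least $p/2$, since
$$p\big(1-(1-p/2)^M\big)\ge p/2.$$
In particular, some initial cloud is good, except with conditional probability at most $\varepsilon$.

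Once a good cloud has been tried, the algorithm never leaves its descendants. So at most $r$ good clouds are ever tried. On the other hand, by the branching property, each cloud tried is good with probability at least $p/2$ given the past. The expected number of trials is therefore at most $2r/p$.

\medskip

\noindent{\it Step (III) (Conclusion).} Each trial costs at most $2c_3(n/r)e^L/L^3$. By Markov's inequality, outside an event of $\P^*$-probability at most $C\varepsilon$, a terminal trial succeeds within $C_\varepsilon T_n(L)$ steps. It discovers a particle $u$ of generation $n$ with $\omega+U(u)\ge\ell$, where $\omega\le L+K_0+r\Delta$. Thus
$$V(u)\le\gamma n+3\ln L+K_0+r\Delta\le a_n(L)+C_\varepsilon(1+n/L^3).$$

Finally, let $L\le\sqrt n$ be real. Apply the above to $L':=\lfloor L\rfloor-D$, where $D\ge1$ is an integer with $e^D\ge8C_\varepsilon$. For $L$ large, we have $n-k_0\ge L'^2$ and $C_\varepsilon T_n(L')\le T_n(L)$. Moreover, $a_n(L')\le a_n(L)+CDn/L^3$. Since $\varepsilon$ is arbitrary, the theorem is proved. $\square$

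\section{Proof of Theorem \ref{T3}}

We return to the assumptions \eqref{H1} and \eqref{H2}. We begin with a law of large numbers which is uniform over algorithms.

\begin{lemma}\label{lln}
If $F$ is an integrable function of the branching random walk, then
$$\lim_{T\to\infty}\ \sup_\A\ \max_{0\le t_1\le t_2\le T}\ \frac1T\,\E\Big|\sum_{t_1<t\le t_2}(F^{v_t}-\E[F])\Big|=0.$$
\end{lemma}

\noindent{\it Proof.} We have $\E|F^{v_t}|\le\E|F|$. By approximation in $L^1$, we may thus assume that $F$ is bounded, centered, and determined by the first $r$ generations. Let $t<t'$, and fix the values of $v_1,\dots,v_{t'}$. The corresponding event does not depend on the subtree of $v_{t'}$. Neither does $F^{v_t}$, unless $v_t$ is one of the $r$ nearest ancestors of $v_{t'}$. Outside this case, $F^{v_t}F^{v_{t'}}$ has mean zero on the event. For each $t'$ there are at most $r$ exceptional indices $t$. Hence the second moment of the sum is at most $(2r+1)T\sup F^2$. $\square$

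\medskip

Below, $\approx$ and $\lesssim$ denote equality and inequality up to an error which is $o(T)$ in $\P^*$-probability as $T\to\infty$. All slopes are positive.

\medskip

\noindent{\it Step (I) (No algorithm gains score faster than $s(\lambda)$).} Let $\Gamma_t(\lambda):=\max_{u\in\D_t}U_\lambda(u)$. We claim that for deterministic $t_1\le t_2\le T$, uniformly in $\A$,
\begin{equation}\label{Gamma}
\Gamma_{t_2}(\lambda)\lesssim\Gamma_{t_1}(\lambda)+(t_2-t_1)s(\lambda).
\end{equation}
Let $u\in\D_{t_2}\setminus\D_{t_1}$, and let $w$ be its ancestor in $\B_{t_1}$. The particles from $w$ to the parent of $u$ were opened during $(t_1,t_2]$. Apply \eqref{identity} to the scores along the line from $w$ to $u$. For every $r\ge1$, this gives
$$U_\lambda(u)\le\Gamma_{t_1}(\lambda)+\sum_{t_1<t\le t_2}Y_r^{v_t}(\lambda)_++r\max_{t\le T}Y_1^{v_t}(\lambda)_+.$$
The last term is $o(T)$ in probability, because $\E[e^{Y_1(\lambda)}]\le e^\lambda$. Also $\E[Y_r(\lambda)_+]$ decreases to $s(\lambda)$. So \eqref{Gamma} follows from Lemma \ref{lln}.

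With $t_1=0$ and $t_2=T=\lfloor Nn\rfloor$, we get $\lambda n-I_n^\A(Nn)\lesssim Ns(\lambda)n$ for every $\lambda$. This proves the first limit in the theorem, once we know that ${\sf v}(N)$ is finite.

\medskip

\noindent{\it Step (II) (The best-first search gains score at rate $s(\lambda)$).} This step is essentially Aldous's computation \cite{aldous}. By K\"onig's lemma, $Y(\lambda)$ is the supremum, over infinite lines of descent $(u_k)$, of $\inf_{k\ge1}U_\lambda(u_k)$.

We first check that $Y(\lambda)>-\infty$, $\P^*$-almost surely. By the central limit theorem, $\E[e^{S_k};S_k\le\lambda k]>1$ for some $k$. Hence, for some $K$, the particles of generation $k$ with $V(u)\le\lambda k$ and $H(u)\le K$ generate a supercritical embedded Galton--Watson process. So $\P(Y(\lambda)>-\infty)>0$. The generation sizes tend to infinity on $\mathscr S$. Thus, $\P^*$-almost surely, $Y^u(\lambda)>-\infty$ for some $u$, and then $Y(\lambda)>-\infty$.

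Define
$$\phi_\lambda(u):=U_\lambda(u)+\min\{0,Y^u(\lambda)\},\qquad \Phi_t(\lambda):=\max_{u\in\B_t}\phi_\lambda(u)\le\Gamma_t(\lambda).$$
Thus $\phi_\lambda(u)$ is the best possible infimum of the score along an infinite line starting at $u$. The maximum of $\phi_\lambda$ over the children of $v$ is $U_\lambda(v)+Y^v(\lambda)$.

Suppose that $v=v_{t+1}$ maximizes $U_\lambda$ on $\B_t$. If $Y^v(\lambda)\le0$, then $\Phi_{t+1}(\lambda)=\Phi_t(\lambda)$. If $Y^v(\lambda)>0$, then $\Phi_t(\lambda)=U_\lambda(v)$ and $\Phi_{t+1}(\lambda)=U_\lambda(v)+Y^v(\lambda)$. In both cases the increment is $Y^v(\lambda)_+$. By Lemma \ref{lln}, if the slope $\lambda$ is used during $(t_1,t_2]$, then
\begin{equation}\label{Phi}
\Phi_{t_2}(\lambda)\approx\Phi_{t_1}(\lambda)+(t_2-t_1)s(\lambda).
\end{equation}
Moreover $\Phi_0(\lambda)\approx0$, and for any algorithm $\Phi_t(\lambda)$ is non-decreasing in $t$.

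\medskip

\noindent{\it Step (III) (The function $s$).} It is clearly non-decreasing. For the best-first search with slope $\lambda$, \eqref{Gamma} and \eqref{Phi} give $\Gamma_T(\lambda)\approx Ts(\lambda)$, and $\Gamma_T(\lambda')\lesssim Ts(\lambda')$ for every $\lambda'$. Since $\Gamma_T$ is convex and $\lambda$ is arbitrary, $s$ is convex.

For $\lambda\ge1$ we have $Y(\lambda)\ge Y(1)+\lambda-1$. By Fatou's lemma, $\liminf_{\lambda\to\infty}s(\lambda)/\lambda\ge\P(\mathscr S)$.

For small $\lambda$, put $j:=\lfloor1/\lambda\rfloor$ and $\ell:=\lambda^{-1/4}$. If $Y(\lambda)>0$, then during the first $j$ generations either some score exceeds $\ell$, or some line has all its scores in $[0,\ell]$. By \eqref{inf} and \eqref{mto},
$$\P(Y(\lambda)>0)\le e^{1-\ell}+e\,\P_0(\zeta_\ell>j)\le e^{1-\ell}+Ce^{-j/(C\ell^2)}.$$
The last bound is \eqref{classical}, applied to successive blocks of $\lceil C\ell^2\rceil$ steps. Since $Y(\lambda)_+\le Y_1(1)_+\in L^2$, the Cauchy--Schwarz inequality gives $s(\lambda)=o(\lambda)$ as $\lambda\downarrow0$.

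Consequently, for $N>1/\P(\mathscr S)$, the supremum ${\sf v}(N)$ is positive, finite and attained. As a function of $N$ on this open half-line, it is convex, hence continuous.

\medskip

\noindent{\it Step (IV) (The algorithm).} Fix $N'\in(1/\P(\mathscr S),N)$, and let $\lambda^*$ maximize $\lambda-N's(\lambda)$. Choose points of differentiability $\lambda_1<\lambda^*<\lambda_2$ of $s$. Then $s'(\lambda_1)\le1/N'\le s'(\lambda_2)$, so there is $\theta\in[0,1]$ with
$$\theta s'(\lambda_1)+(1-\theta)s'(\lambda_2)=1/N'.$$
Let $T:=\lfloor Nn\rfloor$ and $t_1:=\lfloor\theta T\rfloor$. We run the best-first search with slope $\lambda_1$ up to step $t_1$, and with slope $\lambda_2$ afterwards.

In the first phase, $\Phi_t(\lambda_1)\approx ts(\lambda_1)$, and $\Gamma_t(\lambda)\lesssim ts(\lambda)$ for each $\lambda$. By monotonicity in $t$, these relations hold uniformly over $t\le t_1$. Any $u\in\D_t$ with $U_{\lambda_1}(u)\ge\Phi_t(\lambda_1)$ therefore satisfies
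$$(\lambda-\lambda_1)|u|=U_\lambda(u)-U_{\lambda_1}(u)\lesssim t\,(s(\lambda)-s(\lambda_1)).$$
Letting $\lambda$ tend to $\lambda_1$ from both sides, we obtain $|u|\approx ts'(\lambda_1)$, uniformly in $t$ and $u$.

This applies to $v_{t+1}$ for $t<t_1$. Hence all particles of $\D_{t_1}$ have generation $\lesssim t_1s'(\lambda_1)$. It also applies to a particle $w$ which attains $\Phi_{t_1}(\lambda_1)$. For $\lambda\ge\lambda_1$, we have $\phi_\lambda(w)\ge\phi_{\lambda_1}(w)+(\lambda-\lambda_1)|w|$. These two observations show that
$$\Gamma_{t_1}(\lambda)\approx\Phi_{t_1}(\lambda)\approx t_1\big(s(\lambda_1)+(\lambda-\lambda_1)s'(\lambda_1)\big),\qquad\lambda\ge\lambda_1.$$

Put $\Psi(\lambda):=\theta\big(s(\lambda_1)+(\lambda-\lambda_1)s'(\lambda_1)\big)+(1-\theta)s(\lambda)$. Applying \eqref{Gamma} and \eqref{Phi} to the second phase gives
$$\Gamma_T(\lambda)\lesssim T\Psi(\lambda)\quad(\lambda\ge\lambda_1),\qquad \Phi_T(\lambda_2)\approx T\Psi(\lambda_2).$$
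Let $w'$ attain $\Phi_T(\lambda_2)$. The same tangency argument, now at $\lambda_2$, yields $|w'|\approx T\Psi'(\lambda_2)=T/N'$. Since $\Psi(\lambda_2)\ge s(\lambda_1)$,
$$V(w')=\lambda_2|w'|-U_{\lambda_2}(w')\lesssim\frac T{N'}\big(\lambda_2-N's(\lambda_1)\big).$$

Because $N'<N$, we have $|w'|>n$ with probability tending to $1$. The ancestor of $w'$ in generation $n$ has then been opened. By \eqref{drop}, its position is at most $V(w')+2\ln T$ with probability tending to $1$. We conclude that
$$I_n^\A(Nn)\lesssim\frac N{N'}\big(\lambda_2-N's(\lambda_1)\big)\,n.$$
As $\lambda_1,\lambda_2\to\lambda^*$, the coefficient of $n$ tends to $\frac N{N'}{\sf v}(N')$. This in turn tends to ${\sf v}(N)$ as $N'\uparrow N$. The second limit in Theorem \ref{T3} follows. $\square$

\end{document}
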